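\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A short derivation of the $T$-optimal designs for polynomial\\
models of degree $n-2$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the design of experiments which have to decide between
polynomial regressions of degree $n-2$ and $n$. Dette, Melas and Shpilev
[\textit{Ann. Statist.} \textbf{40} (2012) 188--205] found all $T$-optimal
designs on $[-1,1]$ when the ratio $b$ of the coefficients of $x^{n-1}$ and
$x^n$ satisfies $|b|\le n\tan^2(\pi/(2n))$, and thereby settled a conjecture
of Atkinson. We give a short and self-contained proof of their complete
result. For $b=0$ a design is optimal exactly when it is supported on the
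Chebyshev points and its weights contain no frequency higher than one, so
that a single discrete Fourier inversion produces all optimal designs. For
$b\neq0$ the optimal design, its uniqueness and the critical value then
follow by restricting the case $b=0$ to a shorter interval.
\end{abstract}

\section{Introduction}

How reliably an experiment distinguishes between two regression models
depends on where the observations are taken. The $T$-optimality criterion of
Atkinson and Fedorov (1975) selects these locations so that the lack of fit
of one model is as large as possible when the other is true. The optimal
designs usually have to be computed numerically; see Yue, Vandenberghe and
Wong (2018) or Mogalle et al.\ (2022).

Polynomials whose degrees differ by two are an exception. Dette and Titoff
(2009) obtained a one-parameter family of optimal designs for a straight line
against a cubic without quadratic term. Atkinson (2010) was led by
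computations up to degree $6$ to the conjecture that, in the absence of the
term $x^{n-1}$, the support points are of the form $\cos(j\pi/n)$. Dette,
Melas and Shpilev (2012, Theorems 3.1 and 3.2) proved this, described all
optimal designs, and also solved the problem when the coefficient of
$x^{n-1}$ is small relative to that of $x^n$.

Their proof has four ingredients. The first is the characterization of
$T$-optimal designs by Dette and Titoff (2009), which rests on the
equivalence theorem. The second is the theory of best uniform approximation.
The third is a verification of the proposed weights by trigonometric
summation, divided into cases according to parity. The fourth consists of a
rank argument and a separate determinant argument, which exclude further
optimal designs. We know of no later simplification. The canonical moment
calculations of Dette, Melas and Shpilev (2013) concern Bayesian and
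standardized maximin criteria. In their work on Fourier regression, Dette,
Melas and Shpilev (2015) check a design with equal weights by summing roots
of unity, but for the unequal weights considered here they refer back to the
appendix of the 2012 paper.

The purpose of this note is to prove both theorems without these four
ingredients. We use only the normal equations of least squares and the
inversion formula for the discrete Fourier transform, which is a geometric
sum. The simplification comes from two observations. First, when the term
$x^{n-1}$ is absent, each normal equation says that one Fourier coefficient
of the weights vanishes. The weights therefore need not be known in advance,
and the calculation which finds them also shows that there are no others.
Second, the problem with the term $x^{n-1}$ is the problem without it on a
shorter interval, and needs no optimality or uniqueness proof of its own.

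The tools themselves are classical. Inequality (\ref{bound}) below is the
easy half of the duality between optimal design and uniform approximation
[see Kiefer and Wolfowitz (1959)], and its equality conditions are those of
Dette and Titoff (2009). Identity (\ref{alias}) is a form of the aliasing of
Chebyshev polynomials; see Trefethen (2013), Chapter 4. The affine
substitution in the second proof is the one which solves the elementary case
of Zolotarev's approximation problem [see Achieser (1956)]. Dette, Melas and
Shpilev (2012) use it to write down the extremal polynomial, whereas we apply
it to the design problem as a whole.

\section{The $T$-optimal design problem for two polynomials}

Let $n\ge2$, and suppose that uncorrelated observations
$y=\eta(x)+\varepsilon$ with centered errors of equal variance can be taken
at points $x\in[-1,1]$. The two candidates for $\eta$ are
\begin{equation}\label{models}
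\eta_1(x,\theta_1)=\sum_{k=0}^{n}\theta_{1,k}x^k,
\qquad
\eta_2(x,\theta_2)=\sum_{k=0}^{n-2}\theta_{2,k}x^k,
\end{equation}
where $\theta_1$ is fixed with $\theta_{1,n}\ne0$. A design is a finitely
supported probability measure $\xi$ on $[-1,1]$, and it is $T$-optimal if it
maximizes
\[
\min_{\theta_2\in\mathbb{R}^{n-1}}
\int\bigl(\eta_1(x,\theta_1)-\eta_2(x,\theta_2)\bigr)^2\,d\xi(x).
\]
Put $b=\theta_{1,n-1}/\theta_{1,n}$, and let $\mathcal P$ be the space of
real polynomials of degree at most $n-2$. After division by
$\theta_{1,n}^2$ the criterion becomes
\begin{equation}\label{crit}
\Delta_b(\xi)=\min_{q\in\mathcal P}
\int\bigl(x^n+bx^{n-1}-q(x)\bigr)^2\,d\xi(x).
\end{equation}

We write $T_k$ for the Chebyshev polynomial defined by
$T_k(\cos\varphi)=\cos k\varphi$. The recursion $T_{k+1}=2xT_k-T_{k-1}$, with
$T_0=1$ and $T_1=x$, shows that $T_0,\ldots,T_{n-2}$ form a basis of
$\mathcal P$ and that
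\begin{equation}\label{lead}
T_n(x)-2^{n-1}x^n\in\mathcal P .
\end{equation}
The \emph{reflection} of a design is its image under $x\mapsto-x$.

\section{$T$-optimal designs for $|b|$ up to the critical value}

The results are stated in terms of the critical value
\begin{equation}\label{critical}
b_n^*=n\tan^2\frac{\pi}{2n}=n\,\frac{1-\cos(\pi/n)}{1+\cos(\pi/n)},
\end{equation}
the points
\begin{equation}\label{points}
t_i(b)=-\Bigl(1+\frac{|b|}{n}\Bigr)\cos\frac{i\pi}{n}-\frac{|b|}{n},
\qquad i=1,\ldots,n,
\end{equation}
and the weights
\begin{equation}\label{weights}
\omega_i=\frac2n\sin^2\frac{i\pi}{2n}=\frac{1+t_i(0)}{n},
\quad i=1,\ldots,n-1,
\qquad \omega_n=\frac1n .
\end{equation}
Both theorems are due to Dette, Melas and Shpilev (2012), and we keep their
numbering. We begin with the case of Atkinson's conjecture.

\begin{theorem}\label{thm1}
Let $b=0$. Let $\xi_1$ have the masses $\omega_1,\ldots,\omega_n$ at the
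points $t_1(0),\ldots,t_n(0)$, and let $\xi_2$ be its reflection. The
$T$-optimal designs for the models (\ref{models}) are exactly the designs
\[
(1-\alpha)\xi_1+\alpha\xi_2,\qquad 0\le\alpha\le1 .
\]
\end{theorem}

\begin{proof}
By (\ref{lead}), every design $\xi$ satisfies
\begin{equation}\label{bound}
4^{n-1}\Delta_0(\xi)=\min_{q\in\mathcal P}\int(T_n-q)^2\,d\xi
\;\le\;\int T_n^2\,d\xi\;\le\;1 .
\end{equation}
It suffices to show that equality holds throughout precisely for the designs
in the theorem.

The second inequality is an equality if and only if $\xi$ is supported where
$T_n^2=1$, that is, on the points $\cos\varphi_j$ with $\varphi_j=j\pi/n$.
Dividing the mass at each interior point equally between the angles
$\varphi_j$ and $\varphi_{-j}$, we write such a design as
\[
\xi=\sum_{j=1-n}^{n}p_j\,\delta_{\cos\varphi_j},
\qquad p_{-j}=p_j\quad(|j|<n),
\]
where $\delta_x$ is the unit mass at $x$.

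The first inequality is an equality if and only if $q=0$ solves the least
squares problem, that is, if and only if the normal equations
$\int T_nT_k\,d\xi=0$ hold for $k=0,\ldots,n-2$. Since $\sin n\varphi_j=0$,
we have
\begin{equation}\label{alias}
\cos n\varphi_j\,\cos k\varphi_j=\cos(n-k)\varphi_j .
\end{equation}
With $c_m=\sum_j p_j\cos m\varphi_j$, the normal equations therefore read
\begin{equation}\label{vanish}
c_2=c_3=\cdots=c_n=0 .
\end{equation}

Let $\zeta=\exp(\pi\sqrt{-1}/n)$. By the symmetry of the $p_j$, the numbers
$c_m=c_{-m}$ are their discrete Fourier coefficients:
\[
c_m=\sum_{j=1-n}^{n}p_j\zeta^{-jm},
\qquad
p_j=\frac1{2n}\sum_{m=1-n}^{n}c_m\zeta^{jm}.
\]
[The two transformations are inverse to each other because the geometric sum
$\sum_{m=1-n}^n\zeta^{rm}$ vanishes for $0<|r|<2n$.] Hence (\ref{vanish}),
together with the condition $c_0=1$ on the total mass, is equivalent to
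\begin{equation}\label{solution}
p_j=\frac{1+\gamma\cos\varphi_j}{2n},\qquad j=1-n,\ldots,n,
\end{equation}
for some real $\gamma$, namely $\gamma=2c_1$. These numbers are nonnegative
if and only if $|\gamma|\le1$.

For $\gamma=1$ the design has mass $0$ at $-1$, mass $1/n$ at $1$ and mass
$(1+x)/n$ at each interior point $x=\cos\varphi_j$, so it is $\xi_1$. For
$\gamma=-1$ it is the reflection $\xi_2$. As (\ref{solution}) is affine in
$\gamma$, the value $\gamma=1-2\alpha$ gives $(1-\alpha)\xi_1+\alpha\xi_2$.
\end{proof}

Only one member of this family, $\xi_1$, has no mass at $-1$. This is the
reason for the uniqueness in the next result.

\begin{theorem}\label{thm2}
If $0<|b|\le b_n^*$, there is exactly one $T$-optimal design for the models
(\ref{models}). It has the masses $\omega_1,\ldots,\omega_n$ at the points
$t_1(b),\ldots,t_n(b)$ if $b>0$, and at the points $-t_1(b),\ldots,-t_n(b)$
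if $b<0$.
\end{theorem}

\begin{proof}
Reflection interchanges $\Delta_b$ and $\Delta_{-b}$, so we may assume that
$b>0$. The map
\[
L(x)=\frac{x+b/n}{1+b/n}
\]
takes $[-1,1]$ onto $[a,1]$, where $a=(b-n)/(b+n)>-1$. As $\xi$ runs through
all designs, its image $\xi^L$ runs bijectively through the designs supported
in $[a,1]$. The polynomials $x^n+bx^{n-1}$ and $(x+b/n)^n$ differ by an
element of $\mathcal P$, and $q\mapsto q\circ L$ maps $\mathcal P$ onto
itself. Therefore
\begin{equation}\label{shift}
\Delta_b(\xi)=(1+b/n)^{2n}\,\Delta_0(\xi^L),
\end{equation}
and we have to maximize $\Delta_0$ over the designs supported in $[a,1]$.

By (\ref{critical}), the assumption $b\le b_n^*$ is equivalent to
$a\le-\cos(\pi/n)=t_1(0)$, which says that $\xi_1$ is supported in $[a,1]$.
By Theorem \ref{thm1}, $\xi_1$ maximizes $\Delta_0$ among all designs on
$[-1,1]$, and every other maximizer has mass $\alpha/n>0$ at the point
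$-1\notin[a,1]$. Thus $\xi$ is $T$-optimal if and only if $\xi^L=\xi_1$.
Since $L^{-1}(t_i(0))=t_i(b)$, this is the assertion.
\end{proof}

\begin{example}
For $n=3$ and $b=0$, formula (\ref{solution}) gives the designs
\[
\begin{pmatrix}
-1&-\frac12&\frac12&1\\[3pt]
\frac{1-\gamma}{6}&\frac{2-\gamma}{6}&\frac{2+\gamma}{6}&\frac{1+\gamma}{6}
\end{pmatrix},
\qquad |\gamma|\le1,
\]
where the first row lists the points and the second their masses. This is
the family in Example 2.3 of Dette and Titoff (2009), whose parameter is
$p=(2-\gamma)/6$. The member with $\gamma=1$ is supported in $[a,1]$ as long
as $(b-3)/(b+3)\le-1/2$, that is, $b\le1$. For $0<b\le1$ the optimal design
consequently has the masses $1/6$, $1/2$, $1/3$ at the points $-(1+b)/2$,
$(3-b)/6$, $1$.
\end{example}

\section{Concluding remarks}

The argument also explains the critical value. By (\ref{bound}) and
(\ref{shift}), the inequality
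\[
\Delta_b(\xi)\le4^{1-n}\bigl(1+|b|/n\bigr)^{2n}
\]
holds for every real $b$ and every design, and we have seen that the bound is
attained if $|b|\le b_n^*$. All designs in Theorem \ref{thm1} have positive
mass at $-\cos(\pi/n)$, and for $b>b_n^*$ this point lies outside $[a,1]$.
Hence the bound is attained only if $|b|\le b_n^*$. Beyond this value the
associated approximation problem is solved by the proper Zolotarev
polynomials, which are expressed by elliptic functions; see Rack and Vajda
(2019). Dette, Melas and Shpilev (2012) treat that range by a numerical
method, and they also discuss a maximin version of the criterion. These two
topics are separate from the theorems proved here.

Finally, the identities to which the appendix of that paper is devoted are a
by-product of the proof of Theorem \ref{thm1}. We have
$T_n(t_i(0))=(-1)^{n-i}$, and $t_i(b)$ is an affine function of $t_i(0)$, so
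the normal equations for $\xi_1$ give
\[
\sum_{i=1}^n(-1)^i\omega_i\,t_i(b)^k=0,\qquad k=0,\ldots,n-2,
\]
for all $n\ge2$ and all real $b$, with no distinction of cases.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textsc{Achieser, N. I.} (1956). \textit{Theory of Approximation}. Ungar,
New York.

\textsc{Atkinson, A. C.} (2010). The non-uniqueness of some designs for
discriminating between two polynomial models in one variable. In
\textit{mODa 9, Advances in Model-Oriented Design and Analysis} 9--16.
Physica, Heidelberg.

\textsc{Atkinson, A. C.} and \textsc{Fedorov, V. V.} (1975). The design of
experiments for discriminating between two rival models. \textit{Biometrika}
\textbf{62} 57--70.

\textsc{Dette, H., Melas, V. B.} and \textsc{Shpilev, P.} (2012).
$T$-optimal designs for discrimination between two polynomial models.
\textit{Ann. Statist.} \textbf{40} 188--205. arXiv:1205.6283.

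\textsc{Dette, H., Melas, V. B.} and \textsc{Shpilev, P.} (2013). Robust
$T$-optimal discriminating designs. \textit{Ann. Statist.} \textbf{41}
1693--1715. arXiv:1309.4652.

\textsc{Dette, H., Melas, V. B.} and \textsc{Shpilev, P.} (2015).
$T$-optimal discriminating designs for Fourier regression models.
arXiv:1512.07441.

\textsc{Dette, H.} and \textsc{Titoff, S.} (2009). Optimal discrimination
designs. \textit{Ann. Statist.} \textbf{37} 2056--2082. arXiv:0908.1912.

\textsc{Kiefer, J.} and \textsc{Wolfowitz, J.} (1959). Optimum designs in
regression problems. \textit{Ann. Math. Statist.} \textbf{30} 271--294.

\textsc{Mogalle, D., Seufert, P., Schwientek, J., Bortz, M.} and
\textsc{K\"ufer, K.-H.} (2022). Computing $T$-optimal designs via nested
semi-infinite programming and twofold adaptive discretization.
arXiv:2208.13439.

\textsc{Rack, H.-J.} and \textsc{Vajda, R.} (2019). Explicit algebraic
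solution of Zolotarev's First Problem for low-degree polynomials.
\textit{J. Numer. Anal. Approx. Theory} \textbf{48} 175--201.

\textsc{Trefethen, L. N.} (2013). \textit{Approximation Theory and
Approximation Practice}. SIAM, Philadelphia.

\textsc{Yue, Y., Vandenberghe, L.} and \textsc{Wong, W. K.} (2018).
$T$-optimal designs for multi-factor polynomial regression models via a
semidefinite relaxation method. arXiv:1807.08213.

\endgroup
\end{document}
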